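\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title[Ueda's theorem beyond subdiagonal algebras]{Ueda's peak set theorem beyond subdiagonal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak* closed unital subalgebras $A$ of a von Neumann algebra $M$ for which Ueda's peak set theorem holds. For $\sigma$-finite $M$ it holds, in the full Amar--Lederer form, exactly when no orthogonal sequence of normal states converges in norm on $A$. We deduce it for every weak* closed logmodular subalgebra of a von Neumann algebra with separable predual. Here no conditional expectation is assumed, and $A+A^*$ need not be weak* dense. When a faithful normal expectation is multiplicative on $A$, the theorem is equivalent to weak compactness of the set of normal representing states; in the subdiagonal case treated by Blecher and Labuschagne this set is a single point. For general $M$ the only further obstruction is the set theoretic one already present when $A=M$. Finally we show that the logmodular theorem is valid for algebras of weak* density less than the continuum and false at the continuum, and that weak* density of $A+A^*$ is not sufficient even in $L^\infty[0,1]$.
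\end{abstract}

\maketitle

\section{Introduction}

Amar and Lederer \cite{AL} proved that a closed null subset of the Shilov boundary of $H^\infty$ is contained in a null peak set. Ueda \cite{U} found a noncommutative version for the finite maximal subdiagonal algebras of Arveson \cite{Arv}: every singular state is supported on a singular peak projection. From it he derived uniqueness of the predual and an F \& M Riesz theorem. Blecher and Labuschagne \cite[Theorem 4.1]{BL} extended his theorem to maximal subdiagonal subalgebras of $\sigma$-finite von Neumann algebras, and called a subalgebra satisfying its conclusion an \emph{Ueda algebra}. For the same class, Blecher and Clou\^atre \cite{BC} replaced the singular state by an arbitrary closed singular projection. The F \& M Riesz theorem was carried to certain limits of subdiagonal algebras in \cite{BL23}, and the set theory of the case $A=M$ was analysed in \cite{BW}. According to the recent preprint \cite{Max}, which we do not use, subdiagonal algebras are automatically maximal.

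The noncommutative peak set theorems just listed for subalgebras make two assumptions: a faithful normal conditional expectation is multiplicative on $A$, and $A+A^*$ is weak* dense in $M$. In this paper we drop both and obtain a necessary and sufficient condition. Our main results are in Section 4, where $M$ is $\sigma$-finite and $A$ is any weak* closed unital subalgebra.
\begin{itemize}
\item Ueda's theorem for $A$ is equivalent to its full Amar--Lederer form, to the F \& M Riesz property, and to the condition that no orthogonal sequence of normal states converges in norm on $A$ (Theorem \ref{main}).
\item It holds whenever $A$ is logmodular and $M_*$ is separable. More generally, it is enough that $A$ be logmodular and have a weak* dense subset of cardinality less than $\cc=2^{\aleph_0}$ (Theorem \ref{logmod}).
\item If a faithful normal expectation is multiplicative on $A$, it holds if and only if the normal representing states form a weakly compact set (Theorem \ref{expect}).
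\end{itemize}
The third result contains \cite[Theorem 4.1]{BL}, and its proof needs no modular theory, Haagerup reduction or Hilbert transform. Sections 2 and 3 prepare the proofs. Section 5 gives consequences, and examples which are not subdiagonal. In Section 6 we characterize the Ueda algebras in an arbitrary von Neumann algebra. Section 7 disproves the two extensions that one would try next: neither logmodularity nor weak* density of $A+A^*$ implies Ueda's theorem in all $\sigma$-finite algebras. In particular the bound $\cc$ above is exact, in ZFC.

Several of our methods have earlier sources. Peak elements are built as resolvents of sums of accretive elements, as in \cite{AL,U,BL}; we obtain the summands from the F \& M Riesz property instead of from harmonic conjugation. A related implication, in which the dominating projection is not required to be closed, is in \cite[Theorem C]{BC}. Lebesgue decompositions and extensions of weak* continuous functionals on general operator algebras are studied in \cite{CH}. The Krein--Smulian argument in Theorem \ref{expect} is modelled on the Hoffman--Rossi theorem \cite{HR} (see also \cite{BFZ}). Weak compactness of the set of representing measures is a classical hypothesis for commutative Hardy algebras \cite{BK}.

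Let us fix notation. Throughout, $M$ is a von Neumann algebra and $A$ is a weak* closed subalgebra containing $1$. We write $A^*$ for the set of adjoints of elements of $A$. The weak* continuous functionals on $A$ are the restrictions of elements of $M_*$. They form a Banach space $A_*$, with the norm of functionals on $A$, whose dual is $A$. We identify $A^{**}$ with the weak* closed subalgebra $A^{\perp\perp}$ of $M^{**}$, and regard elements of $M^*$ as normal functionals on $M^{**}$. The algebra $A$ is \emph{logmodular} \cite{Hof,BL03} if the elements $a^*a$, with $a$ invertible in $A$, are norm dense in the positive invertible elements of $M$.

Let $z\in M^{**}$ be the central projection for which $\varphi(z\,\cdot)$ and $\varphi((1-z)\,\cdot)$ are the normal and singular parts of $\varphi\in M^*$. A projection $q\in M^{**}$ is \emph{singular} if $zq=0$. By \cite[Theorem III.3.8]{Tak}, a positive functional $\varphi$ is singular if and only if there is a net of projections $e_t\nearrow1$ in $M$ with $\varphi(e_t)=0$. When $M$ is $\sigma$-finite the net may be taken to be a sequence. We call $A$ an \emph{F \& M Riesz algebra} if the normal and singular parts of each $\varphi\in A^\perp$ lie in $A^\perp$. Since $A^{\perp\perp}$ is a unital algebra containing $A$, this is equivalent to $z\in A^{\perp\perp}$.

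A projection $q\in M^{**}$ is \emph{closed} if it is the limit of a decreasing net in $\Ball(M)_+$. Equivalently, $M^{**}(1-q)=I^{\perp\perp}$ for a norm closed left ideal $I$ of $M$, and then $I=\{x\in M:xq=0\}$. A \emph{peak projection} for $A$ is a weak* limit $p=\lim_na^n$ in $M^{**}$, where $a\in\Ball(A)$; see \cite{Hay} and \cite[Section 2]{BL}. It is singular exactly when $a^n\to0$ weak* in $M$. We say that $A$ is an \emph{Ueda algebra} in $M$ if for every singular state $\varphi$ there is a singular peak projection $p$ for $A$ with $\varphi(p)=1$. On replacing a nonzero singular functional by its normalized absolute value, this becomes the conclusion of \cite[Theorem 4.1]{BL}.

\section{Peak projections}

We shall work with the weak* compact convex set
$$\F_A=\{w\in A:\|1-2w\|\le1\},$$
which is the set $\frac12\mathfrak F_A$ of \cite{BR}. It is invariant under $w\mapsto1-w$. The inequality $\|1-2w\|\le1$ is equivalent to each of
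\begin{equation}\label{F}
w^*w\le\re w,\qquad ww^*\le\re w .
\end{equation}
So in any representation $0\le\re w\le1$, and $w$, $w^*$ and $\re w$ have the same kernel. Von Neumann's inequality, applied to the contraction $1-2w$, gives $\|(1-w)^nw\|\to0$. Hence $(1-w)^n$ converges strongly to the projection onto that kernel. We call $w$ \emph{injective} if its kernel projection in $M$ is $0$.

The first two lemmas are standard.

\begin{lemma}\label{inj}
If $w\in\F_A$ is injective, then its kernel projection $p$ in $M^{**}$ is a singular peak projection for $A$. Moreover, $A$ is an Ueda algebra if and only if every singular state vanishes at some injective element of $\F_A$.
\end{lemma}

\begin{proof}
The powers of $a=1-w$ converge to $p$ in $M^{**}$ and to $0$ in $M$, which proves the first assertion. If a state $\varphi$ vanishes at $w$, then $\varphi(w^*w)=0$ by \eqref{F}. Thus $\varphi(a^nw)=0$ for all $n\ge 0$, so $\varphi(a^n)=1$ and $\varphi(p)=1$.

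Conversely, let $p=\lim_na^n$ be a singular peak projection with $\varphi(p)=1$. Then $\varphi(a)=\varphi(ap)=\varphi(p)=1$, so $\varphi$ vanishes at $w=\frac12(1-a)\in\F_A$. The kernel projection $e$ of $w$ in $M$ satisfies $e=a^ne\to0$ weak*, so $e=0$.
\end{proof}

\begin{lemma}\label{res}
Let $g\in A$ with $\re g\ge0$. Then $r=(1+g)^{-1}$ lies in $\F_A$, and $r(1+\re g)r^*=\re r$. If $0\le x\le\re g$, then $\re r\le(1+x)^{-1}$.
\end{lemma}

\begin{proof}
For small $t>0$ we have $\|1-t(1+g)\|<1$, so $1+g$ is invertible in $A$. The identity follows from $1+\re g=\frac12(r^{-1}+(r^*)^{-1})$. It gives $rr^*\le\re r$, so that $r\in\F_A$. Finally, with $h=1+x$,
$$0\le(r-h^{-1})h(r-h^{-1})^*=rhr^*-2\re r+h^{-1}\le h^{-1}-\re r. \qedhere$$
\end{proof}

The next result is the source of all our peak projections. It does not require $M$ to be $\sigma$-finite.

\begin{proposition}\label{key}
Let $A$ be an F \& M Riesz algebra, $q\in M^{**}$ a closed singular projection, $\omega$ a normal state and $\epsilon>0$. Then there exists $w\in\F_A$ with $wq=0$ and $|\omega(1-w)|\le\epsilon$.
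\end{proposition}

\begin{proof}
The contraction $2z-1$ lies in $A^{\perp\perp}$, so by Goldstine's theorem a net $(y_t)$ in $\F_A$ converges to $z$ weak* in $M^{**}$. Let $I=\{x\in M:xq=0\}$. Since $zq=0$ we have $z\in I^{\perp\perp}$. Hence $y_t+I\to0$ weakly in $M/I$, while $\omega(y_t)\to1$. Note that $\|yq\|\le\|y+I\|$ for $y\in M$. By Mazur's theorem we may therefore choose, for each $k\ge1$, a convex combination $1-x_k$ of the $y_t$ such that
$$\|(1-x_k)q\|\le\frac1k,\qquad|\omega(x_k)|\le\Big(\frac{\epsilon}{k2^k}\Big)^2.$$
Each $x_k$ lies in $\F_A$. Put $g_N=\sum_{k\le N}kx_k$ and $r_N=(1+g_N)^{-1}\in\F_A$. For $k\le N$, Lemma \ref{res} and \eqref{F} give
$$k\,r_Nx_kx_k^*r_N^*\le r_N(\re g_N)r_N^*\le1,$$
so that $\|r_Nx_k\|\le k^{-1/2}$. By the Cauchy--Schwarz inequality and \eqref{F},
$$|\omega(1-r_N)|=|\omega(r_Ng_N)|\le\sum_kk\,\omega(x_k^*x_k)^{1/2}\le\epsilon .$$
Let $w\in\F_A$ be a weak* cluster point of $(r_N)$ in $M$. Then $|\omega(1-w)|\le\epsilon$, and $\|wx_k\|\le k^{-1/2}$ for all $k$. Consequently
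$$\|wq\|\le\|wx_k\|+\|(1-x_k)q\|\le k^{-1/2}+k^{-1}$$
for all $k$, and $wq=0$.
\end{proof}

\section{A criterion in the predual}

A sequence of normal states is \emph{orthogonal} if their support projections are mutually orthogonal. The following test will be applied to each of our classes of algebras.

\begin{proposition}\label{crit}
For any von Neumann algebra $M$ the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is an F \& M Riesz algebra.
\item[(b)] No singular state of $M$ is weak* continuous on $A$.
\item[(c)] There is no orthogonal sequence of normal states of $M$ whose restrictions to $A$ converge in norm.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) $\Rightarrow$ (c) \ Suppose that $(\omega_n)$ is such a sequence, with supports $e_n$. Its limit on $A$ is the restriction of some $\psi\in M_*$. A weak* cluster point $\varphi$ of $(\omega_n)$ in $M^*$ is a state vanishing on each $e_n$ and on $1-\sum_ne_n$, so it is singular. Since $\varphi-\psi\in A^\perp$, (a) gives $\varphi\in A^\perp$. This contradicts $\varphi(1)=1$.

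(c) $\Rightarrow$ (b) \ Let $\varphi$ be a singular state with $\phi=\varphi|_A\in A_*$. Let $f\in M$ be a projection with $\varphi(f)=1$, and let $\epsilon>0$. Then $\varphi$ is a weak* limit of normal states supported in $f$, and their restrictions to $A$ converge to $\phi$ weakly in $A_*$. By Mazur's theorem there is a normal state $\omega_0$ supported in $f$ with $\|\omega_0|_A-\phi\|<\epsilon$. As $\varphi$ is singular on $fMf$, there are projections $e_t\nearrow f$ with $\varphi(e_t)=0$. The states $\omega_0(e_t\cdot e_t)/\omega_0(e_t)$ converge to $\omega_0$ in norm. So we obtain a projection $e\le f$ with $\varphi(f-e)=1$, and a normal state $\omega$ supported in $e$ with $\|\omega|_A-\phi\|<\epsilon$. Start with $f=1$ and repeat, each time replacing $f$ by $f-e$ and halving $\epsilon$. The resulting sequence violates (c).

(b) $\Rightarrow$ (a) \ Let $J=\{x\in A^{\perp\perp}:zx=0\}$. This weak* closed subalgebra of $M^{**}$ is the annihilator of $A_*$ in $A^{**}$. Since $A_*$ is norm closed, every element of $M^*$ which annihilates $J$ is weak* continuous on $A$.

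Suppose that $z\notin A^{\perp\perp}$. Then $1-z\notin J$, so some normal functional on $(1-z)M^{**}$ annihilates $J$ but not $1-z$. Write it as $\langle\pi(\cdot)\xi,\eta\rangle$, where $\pi$ is a normal unital representation of $M^{**}$ with $\pi(z)=0$. Let $K$ be the closure of $\pi(J)\xi$. Then $\eta\perp K$ and $\langle\xi,\eta\rangle\ne0$, so the component $\zeta$ of $\xi$ orthogonal to $K$ is nonzero. Since $J$ is an algebra, $\pi(J)\zeta\subset K$. Thus $\|\zeta\|^{-2}\langle\pi(\cdot)\zeta,\zeta\rangle$ is a singular state annihilating $J$, contrary to (b).
\end{proof}

\section{Ueda's peak set theorem for subalgebras of $\sigma$-finite $M$}

\begin{theorem}\label{main}
Let $A$ be a weak* closed unital subalgebra of a $\sigma$-finite von Neumann algebra $M$. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is an Ueda algebra in $M$.
\item[(ii)] For every closed singular projection $q\in M^{**}$ there are a contraction $a\in A$ and a projection $p\ge q$ such that $a^n\to p$ weak* in $M^{**}$ and $a^n\to0$ weak* in $M$.
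\item[(iii)] $A$ is an F \& M Riesz algebra.
\item[(iv)] There is no orthogonal sequence of normal states of $M$ whose restrictions to $A$ converge in norm.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (iii) and (iv) are equivalent by Proposition \ref{crit}.

(iii) $\Rightarrow$ (ii) \ Let $\nu$ be a faithful normal state. Proposition \ref{key} provides $w_n\in\F_A$ with $w_nq=0$ and $|\nu(1-w_n)|\le1/n$. Then $w=\sum_{n\ge1}2^{-n}w_n$ lies in $\F_A$, and $wq=0$. If $e$ is the kernel projection of $w$ in $M$, then $e(\re w_n)e=0$, so that $\re w_n\le1-e$ and $\nu(e)\le1/n$ for all $n$. Hence $w$ is injective. By Lemma \ref{inj} and its proof we may take $a=1-w$, with $p$ the kernel projection of $w$ in $M^{**}$.

(ii) $\Rightarrow$ (i) \ Given a singular state $\varphi$, choose projections $p_n\searrow0$ in $M$ with $\varphi(p_n)=1$. Their limit $q$ in $M^{**}$ is closed and singular, and $\varphi(q)=1$.

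(i) $\Rightarrow$ (iii) \ This is \cite[Theorem 5.5]{BL}. It also follows at once from Proposition \ref{crit}, for any $M$: a singular state $\varphi$ satisfies $\varphi(a^n)\to1$ for some $a\in \Ball(A)$ with $a^n\to0$ weak*, so it is not weak* continuous on $A$.
\end{proof}

We next verify (iv) for logmodular algebras. Only the following weak form of logmodularity is needed, in which rows and columns are allowed as in the logrigged algebras of \cite{BL03}.

\medskip
\noindent(L) \ \emph{For each projection $e\in M$ there are a finite row $b$ and column $a$, with entries in $A$, such that $ba=1$, $\|eb\|<1$ and $\|a(1-e)\|<1$.}
\medskip

A logmodular algebra satisfies (L). Indeed, choose an invertible $a\in A$ with $a^*a$ close to $4e+\frac14(1-e)$, and put $b=a^{-1}$. Then $bb^*=(a^*a)^{-1}$ is close to $\frac14e+4(1-e)$, and both norms in (L) are less than $1$.

\begin{theorem}\label{logmod}
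Suppose that $A$ is logmodular in $M$, or merely satisfies {\rm(L)}. Suppose also that $A$ has a weak* dense subset of cardinality less than $\cc$, as is the case if $M_*$ is separable. Then $A$ is an F \& M Riesz algebra. If $M$ is $\sigma$-finite, then $A$ is an Ueda algebra and satisfies all the conditions of Theorem {\rm\ref{main}}.
\end{theorem}

\begin{proof}
Suppose that $(\omega_n)$ is an orthogonal sequence of normal states, with supports $e_n$, whose restrictions to $A$ converge in norm to $\phi\in A_*$. By Proposition \ref{crit} and Theorem \ref{main} it suffices to reach a contradiction.

Let $\mathcal D$ be a weak* dense subset of $A$ of cardinality less than $\cc$, and let $Z\subset A_*$ be the closed linear span of the functionals $\phi(\cdot\,d)$ for $d\in\mathcal D$. The density character of $Z$ is less than $\cc$. If $x\in A$ annihilates $Z$, then $\phi(xy)=0$ for all $y\in A$ by weak* continuity. By the Hahn--Banach theorem, $\phi(\cdot\,y)\in Z$ for every $y\in A$.

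Let $\mathcal S$ be a family of $\cc$ infinite subsets of $\mathbb N$, any two of which have finite intersection. For $S\in\mathcal S$ put $e_S=\sum_{n\in S}e_n$, and let $b_S$ and $a_S$ be given by (L) for $e_S$. Since $\cc$ has uncountable cofinality, we may pass to a subfamily of cardinality $\cc$ for which these rows and columns have a common length $m$, and for which
$$\|b_S\|\le k,\qquad\|e_Sb_S\|\le1-\frac1k$$
with a common $k\in\mathbb N$. Let $S\ne T$ belong to this subfamily. If $n\in T\setminus S$ then $e_n\le e_T$ and $e_n\le1-e_S$, so that
$$|\omega_n(b_Ta_S)|=|\omega_n(e_Tb_Ta_S(1-e_S))|\le1-\frac1k .$$
The set $T\setminus S$ is infinite and $b_Ta_S\in A$, so $|\phi(b_Ta_S)|\le1-1/k$. On the other hand $\phi(b_Ta_T)=1$. Writing $a_{S,j}$ for the entries of $a_S$, we obtain
$$\frac1k\le|\phi(b_T(a_T-a_S))|\le k\sum_{j=1}^m\|\phi(\cdot\,a_{T,j})-\phi(\cdot\,a_{S,j})\| .$$
Thus $Z^m$ has a uniformly separated subset of cardinality $\cc$, which is impossible.
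\end{proof}

We turn to algebras with an expectation. Here there is no restriction on density, and everything is decided by the normal extensions of a single state.

\begin{theorem}\label{expect}
Let $E$ be a faithful normal conditional expectation from a $\sigma$-finite von Neumann algebra $M$ onto a von Neumann subalgebra $D\subset A$, and suppose that $E$ is multiplicative on $A$. Fix a faithful normal state $\nu=\nu\circ E$, and let $R$ be the set of normal states of $M$ which agree with $\nu$ on $A$. Then $A$ is an Ueda algebra if and only if $R$ is weakly compact in $M_*$.
\end{theorem}

If $A$ is subdiagonal then $A+A^*$ is weak* dense, so $R=\{\nu\}$. Thus \cite[Theorem 4.1]{BL} is a special case. For the proof we define
$$\rho(x)=\inf\{\re\nu(a):a\in A,\ \re a\ge x\},\qquad x\in M_{\rm sa}.$$
This functional is sublinear, $\nu(x)\le\rho(x)\le\|x\|$, and $\rho(x+t1)=\rho(x)+t$ for real $t$. The next two lemmas assume the setting of Theorem \ref{expect}.

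\begin{lemma}\label{trunc}
If $x\in M_+$, $\rho(x)<c$ and $t>0$, then there is $b\in A$ with $tb\in\F_A$, $\re b\ge x(1+tx)^{-1}$ and $\re\nu(b)<c$.
\end{lemma}

\begin{proof}
Choose $a\in A$ with $\re a\ge x$ and $\re\nu(a)<c$. Subtracting $i\im E(a)\in D$ does not change $\re a$, so we may assume that $d=E(a)$ equals $E(\re a)\ge0$. Put $b=t^{-1}(1-(1+ta)^{-1})$. The first two assertions follow from Lemma \ref{res}. Since $E$ is a unital homomorphism on $A$, we have $E(b)=d(1+td)^{-1}\le d$. Hence $\nu(b)\le\nu(d)<c$.
\end{proof}

\begin{lemma}\label{dual}
For $x\in M_{\rm sa}$ we have $\rho(x)=\sup\{\omega(x):\omega\in R\}$.
\end{lemma}

\begin{proof}
We first show that each convex set $\{x:\rho(x)\le c\}$ is weak* closed. By the Krein--Smulian theorem it suffices to consider a bounded net $x_\lambda\to x$ in this set. Adding a scalar and changing $c$, we may assume that $0\le x_\lambda\le C$. Fix $t>0$. Lemma \ref{trunc} gives $b_\lambda\in A$ with
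$$\|b_\lambda\|\le t^{-1},\qquad\re b_\lambda\ge x_\lambda-tC^2,\qquad\re\nu(b_\lambda)\le c+t .$$
A weak* cluster point $b\in A$ has $\re b\ge x-tC^2$ and $\re\nu(b)\le c+t$. So $\rho(x)\le c+t+tC^2$, and we let $t\to0$.

By the Hahn--Banach theorem, $\rho$ is therefore the supremum of the selfadjoint $\omega\in M_*$ with $\omega\le\rho$. Such an $\omega$ is positive, since $\rho(x)\le0$ for $x\le0$. It also satisfies $\re\omega(a)\le\re\nu(a)$ for all $a\in A$, which forces $\omega=\nu$ on $A$. Thus $\omega\in R$. Conversely, every element of $R$ is plainly dominated by $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expect}]
Suppose that $A$ is an Ueda algebra. If a state $\varphi$ agrees with $\nu$ on $A$, then its singular part annihilates $A$ by Theorem \ref{main}. That part is positive and vanishes at $1$, so $\varphi$ is normal. Hence $R$ is the set of all state extensions of $\nu|_A$. It is thus weak* compact in $M^*$, which for a subset of $M_*$ means weakly compact.

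Conversely, suppose that $R$ is weakly compact, and let $\varphi$ be a singular state. Choose projections $p_n\searrow0$ with $\varphi(p_n)=1$. Dini's theorem on $R$ and Lemma \ref{dual} give $\rho(p_n)\to0$. By Lemma \ref{trunc} with $t=1$, there are $b_n\in\F_A$ with $\re b_n\ge\frac12p_n$ and $\re\nu(b_n)\to0$. By \eqref{F}, $\nu(b_n^*b_n)\to0$. Since $\nu$ is faithful and $(b_n)$ is bounded, $b_n\to0$ weak*. However $\re\varphi(b_n)\ge\frac12$, so $\varphi$ is not weak* continuous on $A$. Now apply Proposition \ref{crit} and Theorem \ref{main}.
\end{proof}

\section{Consequences and examples}

By \cite[Corollary 5.4]{BL}, which follows \cite{U}, the predual of an Ueda algebra is unique, is an $L$-summand in its bidual, has property (V$^*$), and is weakly sequentially complete. Hence we have:

\begin{corollary}
The four conclusions just listed hold for every F \& M Riesz algebra in a $\sigma$-finite von Neumann algebra. In particular they hold for every weak* closed logmodular subalgebra of a von Neumann algebra with separable predual.
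\end{corollary}

Theorem \ref{main} also yields permanence properties which are not visible from the definition, since they do not respect contractions.

\begin{corollary}
Let $A$ be an Ueda algebra in a $\sigma$-finite von Neumann algebra $M$. Then so is $sAs^{-1}$ for every invertible $s\in M$, and so is every weak* closed unital subalgebra $B$ of finite codimension in $A$.
\end{corollary}

\begin{proof}
Since $z$ is central, $z=szs^{-1}\in(sAs^{-1})^{\perp\perp}$. Also $B^\perp$ is the sum of $A^\perp$ and a finite dimensional space of normal functionals, so $B$ is an F \& M Riesz algebra.
\end{proof}

\begin{example}
Theorem \ref{expect} applies whenever the weak* closure of $A+A^*$ has finite codimension in $M$, because $R$ is then closed, bounded and finite dimensional. Infinite codimension is also possible. Let $D$ be $\sigma$-finite, and let $M=D\rtimes\mathbb Z$ have implementing unitary $u$ and canonical expectation $E$. Fix $N\ge2$, and let $A$ be the weak* closed span of $D$ and the spaces $Du^n$ for $n\ge N$. Given $\omega\in R$, average $\omega$ over the dual action of the $N$th roots of unity. The average agrees with $\nu$ on $D$ and vanishes on $Du^n$ for $n\ne0$, so it equals $\nu$. Hence $\omega\le N\nu$. Order intervals in $M_*$ are weakly compact, so $A$ is an Ueda algebra.
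\end{example}

The next algebra is covered by Theorem \ref{logmod}, although it contains no subdiagonal subalgebra of $M$.

\begin{example}\label{strip}
Let $T$ be an irrational rotation of the circle $Y$, and let $\Sigma$ be the strip $0<\im\zeta<1$. Let $M$ consist of the $F\in L^\infty(Y\times\partial\Sigma)$ with $F(y,\zeta+1)=F(Ty,\zeta)$. Let $A$ be the weak* closed subalgebra of those $F\in M$ with $F(y,\cdot)\in H^\infty(\Sigma)$ for almost every $y$. For $F\in A$, Cauchy's theorem shows that $\int_Y\int_0^1F(y,t+is)\,dt\,dy$ is independent of $s\in[0,1]$, since the vertical sides cancel after integration in $y$. Taking $s=0$ and $s=1$ gives two distinct normal states which agree on $A$. So $A+A^*$ is not weak* dense.

To see that $A$ is logmodular, let $u\in M_{\rm sa}$. Let $H(y,\cdot)$ be the holomorphic function on $\Sigma$ whose real part is the Poisson integral of $u(y,\cdot)$, with $\im H(y,i/2)=0$. Then $H(y,\zeta+1)-H(Ty,\zeta)=ih(y)$ for a real measurable $h$. Fix $N$, and cut the orbits of $T$ into finite blocks of length at least $N$ at their visits to a short arc. Define $c:Y\to[0,2\pi/N]$ to be constant on each block, with the same sum over the block as $h$ modulo $2\pi$. Taking partial sums along blocks gives a real measurable $\beta$ with $h-c\equiv\beta\circ T-\beta$ modulo $2\pi$. Put
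$$G(y,\zeta)=i\int_0^\zeta\sum_{n\in\mathbb Z}c(T^ny)\,e^{-\pi(\tau-n)^2}\,d\tau .$$
The integrand is real on $\mathbb R$ and is $O(1/N)$ on $\overline\Sigma$, so $|\re G|\le C/N$ there, for an absolute constant $C$. Also
$$G(y,\zeta+1)-G(Ty,\zeta)=i\sum_n\kappa_n\,c(T^ny),\qquad\kappa_n=\int_0^1e^{-\pi(\tau-n)^2}d\tau .$$
Since $\sum_n\kappa_n=1$ and $\sum_n|n|\kappa_n<\infty$, we have $\sum_n\kappa_n\,c\circ T^n-c=\gamma\circ T-\gamma$ for a bounded real $\gamma$. It follows that $F=\exp(H-G+i\beta-i\gamma)$ satisfies $F(y,\zeta+1)=F(Ty,\zeta)$. So $F$ is an invertible element of $A$ with $\|\log|F|-u\|\le C/N$.
\end{example}

\section{The case of general von Neumann algebras}

Outside the $\sigma$-finite case Ueda's theorem may fail for $A=M$, for set theoretic reasons \cite[Theorem 6.1]{BL}. Blecher and Weaver \cite{BW} showed that it holds for $A=M$ exactly when $M$ has no singular state which is \emph{regular}, meaning that the projections in its kernel are closed under countable suprema. We show that passing to a subalgebra creates no further obstruction of this kind.

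\begin{theorem}\label{general}
Let $A$ be a weak* closed unital subalgebra of an arbitrary von Neumann algebra $M$. Then $A$ is an Ueda algebra in $M$ if and only if $A$ satisfies the conditions of Proposition {\rm\ref{crit}} and $M$ is an Ueda algebra in itself.
\end{theorem}

Call a projection $e\in M$ \emph{$\sigma$-finite} if $eMe$ is $\sigma$-finite. Such projections are closed under subprojections, equivalence and countable suprema, and they include the supports of normal states.

\begin{lemma}\label{partition}
An F \& M Riesz algebra $A$ contains mutually orthogonal nonzero projections $(f_i)_{i\in\Lambda}$, each $\sigma$-finite in $M$, with sum $1$.
\end{lemma}

\begin{proof}
The elements of $M$ with $\sigma$-finite right support form a norm closed left ideal $I$. Let $q$ be the corresponding closed projection. It is orthogonal to the support of every normal state, and so is singular.

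Let $f\in A$ be a nonzero projection, and choose a normal state $\omega$ with $\omega(f)=1$. Proposition \ref{key} gives $w\in\F_A\cap I$ with $\omega(w)\ne0$. Then $fwf$ is a nonzero element of $\F_A$. Its right support $f'=1-\lim_n(1-fwf)^n$ is a nonzero subprojection of $f$ lying in $A$. Moreover $f'$ is dominated by the right support of $wf$, which is equivalent to a subprojection of the left support of $w$. The two supports of $w$ coincide, so $f'$ is $\sigma$-finite. Zorn's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Necessity follows from the last paragraph of the proof of Theorem \ref{main}, and the fact that peak projections for $A$ are peak projections for $M$.

For sufficiency, let $\varphi$ be a singular state and take $(f_i)$ as in Lemma \ref{partition}. The set $\Lambda_0=\{i:\varphi(f_i)>0\}$ is countable, so $f=\sum_{i\in\Lambda_0}f_i\in A$ is $\sigma$-finite. If a singular state $\chi$ of $fMf$ were weak* continuous on $fAf$, then $\chi(f\cdot f)$ would violate Proposition \ref{crit}(b) for $A$. So Theorem \ref{main} and Lemma \ref{inj} give $w_1\in fAf$, injective in $fMf$, with $\|f-2w_1\|\le1$ and $\varphi(w_1)=0$. (If $f=0$ take $w_1=0$.)

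For $i\notin\Lambda_0$ choose a normal state $\omega_i$ with $\omega_i(f_i)=1$, and define a positive map $\Theta:M\to A$ by $\Theta(x)=\sum_{i\notin\Lambda_0}\omega_i(x)f_i$. The positive functional $\varphi\circ\Theta$ vanishes on $f_i$ for every $i\in\Lambda$, so it is singular or zero. Since $M$ is an Ueda algebra in itself, there is an injective $v\in\F_M$ with $\varphi(\Theta(v))=0$. Then $\re v$ is an injective positive contraction, so $0<\omega_i(\re v)\le1$ for each $i\notin\Lambda_0$. Hence $w=w_1+\Theta(\re v)$ is an injective element of $\F_A$ with $\varphi(w)=0$. Apply Lemma \ref{inj}.
\end{proof}

\begin{remark}
Condition (ii) of Theorem \ref{main} forces $M$ to be $\sigma$-finite. Indeed, applied to the projection $q$ in the proof of Lemma \ref{partition}, it gives an injective element $\frac12(1-a)$ of $I$.
\end{remark}

\section{Two counterexamples}

It is natural to ask whether the cardinality hypothesis can be removed from Theorem \ref{logmod}, and whether the expectation can be removed from the theorem of Blecher and Labuschagne. Both answers are negative, already for commutative algebras.

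\begin{theorem}\label{counter}
\begin{enumerate}
\item There is a weak* closed unital subalgebra $A$ of $M=L^\infty[0,1]$ such that $\Ball(A+A^*)$ is weak* dense in $\Ball(M)$, and $A_*$ contains a copy of $c_0$.
\item There is a weak* closed logmodular subalgebra $A$ of a commutative $\sigma$-finite von Neumann algebra $M$ of cardinality $\cc$, such that $A_*$ contains a copy of $c_0$.
\end{enumerate}
In both cases $A_*$ is not weakly sequentially complete, so $A$ is not an Ueda algebra.
\end{theorem}

Both algebras are built by repeatedly adjoining functions while retaining an averaging projection, in the spirit of Cole's extensions of uniform algebras. The starting point is a known example (see \cite{Muj}).

\begin{lemma}\label{seed}
There is a weak* closed unital subalgebra $B$ of $\ell^\infty$ such that $B_*$ contains $c_0$ isometrically.
\end{lemma}

\begin{proof}
Let $U$ be the open unit ball of $c_0$. Embed $B=H^\infty(U)$ isometrically in $\ell^\infty$ by evaluation on a dense sequence in $U$. By Montel's theorem $\Ball(B)$ is compact for uniform convergence on compact subsets of $U$. This topology must then agree on $\Ball(B)$ with the weaker Hausdorff topology induced by the weak* topology of $\ell^\infty$. By the Krein--Smulian theorem $B$ is weak* closed, and for $v\in c_0$ the functional $F\mapsto dF(0)v$ is weak* continuous. Its norm is at most $\|v\|$ by Cauchy's estimate, and at least $\|v\|$ by testing on linear $F$.
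\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
In each case $M$ will be $L^\infty(\mathbb N\times\Omega)$ for a probability space $\Omega$, and we regard $B\subset\ell^\infty\subset M$. We shall construct $A\supset B$ and a bounded weak* continuous map $P:M\to\ell^\infty$ which fixes $B$ pointwise and maps $A$ into $B$. Then $\phi\mapsto\phi\circ P|_A$ embeds $B_*$, and hence $c_0$, isomorphically in $A_*$. The final assertion follows from \cite[Corollary 5.4]{BL}.

(1) Let $\Omega=\mathbb R^{\mathbb N}$, with independent standard Gaussian coordinates $t_1,t_2,\dots$. Then $M\cong L^\infty[0,1]$. Let $M_n$ consist of the functions depending only on the $\mathbb N$-coordinate and on $t_1,\dots,t_n$. The union of the sets $\Ball(M_n)$ is weak* dense in the compact metrizable space $\Ball(M)$. By listing a countable dense subset of this union, with zeros inserted as needed, we obtain a weak* dense sequence $(h_n)_{n\ge1}$ in $\Ball(M)$ with $h_n\in M_{2n-2}$. Put
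$$u_{2n-1}=\re h_n,\qquad u_{2n}=\im h_n,\qquad\zeta_n=t_n+i2^{-n}u_n .$$
Thus $u_n$ is real, $|u_n|\le1$ and $u_n\in M_{n-1}$. Let $A$ be the weak* closed span of the bounded functions
\begin{equation}\label{mono}
b\,e^{is_1\zeta_1}\cdots e^{is_N\zeta_N},\qquad b\in B,\ N\in\mathbb N,\ s_1,\dots,s_N\in\mathbb R .
\end{equation}
These are closed under products, so $A$ is an algebra.

For $s>0$ the function
$$v_{n,s}=\frac{\im\sin(s\zeta_n)}{\sinh(s2^{-n})}=\cos(st_n)\,\frac{\sinh(s2^{-n}u_n)}{\sinh(s2^{-n})}$$
lies in $A+A^*$. It satisfies $|v_{n,s}|\le|u_n|$ by convexity of $\sinh$ on $[0,\infty)$, and tends to $u_n$ pointwise as $s\to0$. Hence $v_{2n-1,s}+iv_{2n,s}$ lies in $\Ball(A+A^*)$ and converges weak* to $h_n$. This proves the density assertion.

To define $P$ we use a complex form of the Cameron--Martin formula. Put
$$k_n=\exp\big(\tfrac12(t_n^2-\zeta_n^2)\big)=\exp\big(-i2^{-n}u_nt_n+\tfrac12\,4^{-n}u_n^2\big)\in M_n .$$
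Since $\sum_n2^{-n}|t_n|<\infty$ almost everywhere, the products $k_1\cdots k_m$ converge almost everywhere to a function $k$, and they are bounded by $e^{1/6}$. Let $P(x)=\int_\Omega xk$. Because $u_n$ does not depend on $t_n$, a shift of contour gives
$$\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{is\zeta_n}k_n\,e^{-t_n^2/2}\,dt_n=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{is\zeta_n-\zeta_n^2/2}\,dt_n=e^{-s^2/2},\qquad s\in\mathbb R .$$
Multiply \eqref{mono} by $k_1\cdots k_m$ for $m\ge N$, integrate successively in $t_m,\dots,t_1$, and let $m\to\infty$. We find that $P$ sends \eqref{mono} to $b\exp(-\frac12\sum_ns_n^2)$. So $P$ fixes $B$, and $P(A)\subset B$ by weak* continuity.

(2) Let $\Omega=\mathbb T^{\cc}$, with the product of the Haar measures and coordinates $\lambda_\alpha$ for $\alpha<\cc$. Every element of $M$ depends on only countably many coordinates, so $M$ has cardinality $\cc$. Let $M_\alpha$ consist of the functions depending only on the $\mathbb N$-coordinate and on the $\lambda_\gamma$ with $\gamma<\alpha$. Since $\cc$ has uncountable cofinality, $M=\bigcup_{\alpha<\cc}M_\alpha$. Enumerate $M_{\rm sa}$ as $(v_\beta)_{\beta<\cc}$. Every tail of $\cc$ has cardinality $\cc$, so we may recursively choose distinct ordinals $\alpha(\beta)<\cc$ with $v_\beta\in M_{\alpha(\beta)}$. Put
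$$a_\beta=e^{v_\beta}\lambda_{\alpha(\beta)},$$
and let $A$ be the weak* closed span of the finite products $b\prod_\beta a_\beta^{n_\beta}$, where $b\in B$ and $n_\beta\in\mathbb Z$. Each $a_\beta$ is invertible in the algebra $A$, and $|a_\beta|=e^{v_\beta}$. Hence $A$ is logmodular.

Let $P$ be integration over $\Omega$. Consider one of the products above with some exponent nonzero, and among the $\beta$ with $n_\beta\ne0$ take the one with $\alpha(\beta)$ largest. The product depends on the coordinate $\lambda_{\alpha(\beta)}$ only through the factor $\lambda_{\alpha(\beta)}^{n_\beta}$, so $P$ annihilates it. Thus $P$ fixes $B$ and $P(A)\subset B$.
\end{proof}

By Theorems \ref{logmod} and \ref{counter}(2), the least weak* density character of a weak* closed logmodular subalgebra of a $\sigma$-finite von Neumann algebra for which Ueda's theorem fails is exactly $\cc$. We do not know whether, at density $\cc$ and above, logmodularity and weak* density of $A+A^*$ together imply Ueda's theorem in a $\sigma$-finite von Neumann algebra.

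\end{document}
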